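\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A dimension-free fundamental gap under monotone absorption and applications to quasi-stationary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spin systems killed outside an increasing set or, more generally, at a decreasing rate. We bound the spectral gap of the killed generator from below by a function of its principal eigenvalue $\lambda$ only, and we prove a logarithmic Sobolev inequality for the process conditioned to survive forever. On the hypercube and in Gauss space, the bound is $e^{-2\lambda-4}/(16(\lambda+2))$ in every dimension, and the factor $2$ in the exponent is optimal. Two applications are given: a cutoff at time $\frac12\log n$ for the convergence to quasi-stationarity, and an exact exponential tail for the first exceptional time of critical dynamical percolation.
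\end{abstract}

\section{Introduction}

Let $X$ be the heat-bath dynamics of a positive probability measure $\mu$ on $\Omega=\{0,1\}^n$: each coordinate is resampled at rate $1$ from its conditional law given the others. Let $L$ be its generator and $P_t$ its semigroup. We order $\Omega$ coordinatewise and use the words increasing and decreasing in the weak sense. We fix a decreasing function $V:\Omega\to[0,\infty]$ such that the increasing set $A=\{V<\infty\}$ has at least two points. The process is killed at rate $V(X_t)$, hence at once outside $A$, and $\tau$ denotes the killing time. The main example is $V=0$ on $A$, for which $\tau$ is the exit time from $A$.

The semigroup $P^V_tf(x)=\E_x[f(X_t)\1_{t<\tau}]$ equals $e^{-tH}$, where $H=-L+V$ acts on the functions that vanish outside $A$. Let $\lambda<\lambda+\gamma$ be the two lowest eigenvalues of $H$ and let $\varphi$ be its ground state, positive on $A$ and normalized by $\mu(\varphi^2)=1$. The law of $X_t$ given $t<\tau$ converges, at exponential rate $\gamma$, to the quasi-stationary distribution $\alpha=\varphi\mu/\mu(\varphi)$. We ask whether there is a positive continuous function $\Gamma$, depending neither on $n$ nor on $V$, such that
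\begin{equation}\label{eq:question}
\gamma\geq\Gamma(\lambda).
\end{equation}
This is false without monotonicity. For uniform $\mu$, even $n$ and $A=\{\sum_ix_i\neq n/2\}$, the lowest eigenvalue equals $1$ and is double.

We answer this question positively and determine the optimal exponential order of $\Gamma$. For the uniform measure, and for increasing domains in Gauss space, \eqref{eq:question} holds with
\begin{equation}\label{eq:Gamma}
\Gamma(\lambda):=\frac{e^{-2\lambda-4}}{16(\lambda+2)},
\end{equation}
while $\gamma$ can be as small as $e^{-(2+o(1))\lambda}$ (Theorem~\ref{thm:sharp}). Bounds of the same form hold for biased product measures and weakly coupled ferromagnets (Theorem~\ref{thm:gap}). We deduce a cutoff for the conditioned walk on the hypercube (Theorem~\ref{thm:cutoff}) and a Yaglom limit for dynamical percolation (Theorem~\ref{thm:fet}).

\bigskip

Dimension-free estimates on the fundamental gap are known under two kinds of assumptions. The first is convexity: see \cite{BL,AC} for Euclidean domains, \cite{SW} for Gauss space, and \cite{JJ,BBA} for permutation invariant potentials on the hypercube. The second is a size condition on $V$. Building on work of Aida \cite{Aida}, Gross \cite{Gross} proved, for diffusions satisfying a logarithmic Sobolev inequality, a gap bound that is a negative power of $\|e^V\|_q\|e^{-V}\|_{q'}$ for suitable $q,q'$. This excludes any Dirichlet condition.

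Increasing sets have been studied for the \emph{censored} walk, in which the moves leaving $A$ are rejected. Its conductance was bounded by Ding and Mossel \cite{DM} and its spectral gap by Fei and Ferreira Pinto \cite{FFP}; see Chen and Peres \cite{CP} for its mixing time. The bound \eqref{eq:question} is the Dirichlet counterpart of these results. We have not found it in the literature, either as a theorem or as a stated conjecture. Hitting times of monotone events for attractive particle systems were analysed with the FKG inequality in \cite{AsC,AsD}.

The general methods for convergence to quasi-stationarity require information on $\varphi$, such as a bound on $\max\varphi/\min_A\varphi$ \cite{DiM}, a Harnack inequality in bounded dimension \cite{DHS}, or a Poincar\'e inequality for $\varphi^2\mu$ \cite{Oc}. The last one is equivalent to the bound we want to prove. The first two degenerate with $n$: for uniform $\mu$, even $n$ and $A=\{\sum_ix_i>n/2\}$, one has $\lambda=1$ and $\max\varphi/\min_A\varphi=n/2$.

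We therefore make assumptions on the free dynamics only. Write $x\lessdot y$ if $y$ is obtained from $x$ by turning a single $0$ into a $1$, let $c(x,y)=\mu(x)\mu(y)/(\mu(x)+\mu(y))$, and set
\[
\cE(f)=\sum_{x\lessdot y}c(x,y)(f(x)-f(y))^2,\qquad
\cE^-(f)=\sum_{x\lessdot y}c(x,y)(f(x)-f(y))_+^2 .
\]
Norms and scalar products refer to $\mu$, so that $\cE(f)=\langle f,-Lf\rangle$.

\paragraph{Condition (M).} There are constants $\kappa,\vartheta>0$ such that
\begin{itemize}
\item[(M1)] for each $i$, the probability $p_i(x)$ that the $i$-th coordinate equals $1$ under $\mu$, given the other coordinates of $x$, is increasing in $x$;
\item[(M2)] $\Ent_\mu(f^2)\leq\kappa\,\cE(f)$ for all $f$;
\item[(M3)] for all $f$, there is an increasing function $m$ with $\|f-m\|_2^2\leq\vartheta\,\cE^-(f)$.
\end{itemize}

The uniform measure satisfies (M) with $\kappa=2$ and $\vartheta=1$. In that case (M3) is the directed Poincar\'e inequality of \cite{FFP}. The idea of combining a directed inequality with positive correlations comes from \cite{DM,FFP}. Here we apply it to the two nodal parts of an excited state of $H$, and use (M2) to select the level sets to which it is applied.

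Section~\ref{sec:tse} contains a two-sided estimate on $\varphi$ and a first functional inequality for the conditioned process. The gap is obtained in Section~\ref{sec:gap} and the two applications in Section~\ref{sec:appl}. The Gaussian bound and the optimality of the exponent are proved in Appendix~\ref{sec:app}.

\section{The ground state under monotone absorption}\label{sec:tse}

We start with two standard facts. Under (M1), $X$ can be built from independent Poisson processes of ``up'' and ``down'' marks $(s,U)\in\R_+\times[0,1]$ attached to each coordinate $i$. An up mark sets $x_i=1$ if $U<p_i(X_{s-})$, and a down mark sets $x_i=0$ if $U<1-p_i(X_{s-})$. The path is then increasing in the starting point and in the set of up marks, and decreasing in the set of down marks. By the Harris inequality for Poisson processes \cite[Theorem 20.4]{LP},
\begin{equation}\label{eq:harris}
\E_x[FG]\geq\E_x[F]\,\E_x[G]
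\end{equation}
for all bounded increasing functionals $F,G$ of the path. Applying this to functions of $X_t$ and letting $t\to\infty$, we see that increasing events are positively correlated under $\mu$. The weight $W_t=\exp(-\int_0^tV(X_s)ds)$ is an increasing functional, and $P^V_tf(x)=\E_x[W_tf(X_t)]$. In particular, $P^V_t$ preserves nonnegative increasing functions.

Second, if $f$ and $h$ vanish outside $A$ and $h>0$ on $A$, an edge by edge expansion gives
\begin{equation}\label{eq:picone}
\langle f,Hf\rangle-\langle f^2/h,Hh\rangle=\sum_{x\lessdot y,\ x\in A}c(x,y)h(x)h(y)\Big(\frac{f(x)}{h(x)}-\frac{f(y)}{h(y)}\Big)^2\geq0 .
\end{equation}
For $h=\varphi$ and $f=u\varphi$, we denote the right-hand side by $\cE_\pi(u)$. This is the Dirichlet form of the process conditioned to survive forever, whose reversible measure is $\pi=\varphi^2\mu$. Thus
\begin{equation}\label{eq:gsr}
\cE_\pi(u)=\langle u\varphi,(H-\lambda)u\varphi\rangle,\qquad \gamma\Var_\pi(u)\leq\cE_\pi(u).
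\end{equation}

\begin{thm}\label{thm:tse}
Assume (M1) and (M2). Then $\varphi$ is increasing and, for all $t\geq0$ and $r\in(0,2]$,
\begin{gather}
P^V_t1\cdot P_t\varphi\ \leq\ e^{-\lambda t}\varphi\ \leq\ P_t\varphi,\label{eq:tse}\\
\mu(\varphi^r)\geq e^{-(2-r)\kappa\lambda/2}.\label{eq:moments}
\end{gather}
Furthermore, for all $u:A\to\R$,
\begin{equation}\label{eq:dlsi}
\Ent_\pi(u^2)\leq4\kappa\,\cE_\pi(u)+6\kappa\lambda\,\pi(u^2).
\end{equation}
\end{thm}

\begin{rem}
Inequality \eqref{eq:dlsi} is a quantitative form of intrinsic hypercontractivity, in the sense of Davies and Simon \cite{DS}. It requires no regularity of $A$ and no upper bound on $V$, and it does not use (M3).
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:tse}]
The function $\mu(\varphi)\varphi=\lim_{t\to\infty}e^{\lambda t}P^V_t1$ is increasing. Since $e^{-\lambda t}\varphi(x)=\E_x[W_t\varphi(X_t)]$, the lower bound in \eqref{eq:tse} follows from \eqref{eq:harris}, and the upper bound from $W_t\leq1$.

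As $V\geq0$, we have $2\pi(\log\varphi)=\Ent_\mu(\varphi^2)\leq\kappa\cE(\varphi)\leq\kappa\lambda$. Jensen's inequality applied to $\mu(\varphi^r)=\pi(\varphi^{r-2})$ gives \eqref{eq:moments}.

To prove \eqref{eq:dlsi}, we may assume that $u\geq0$ and $\pi(u^2)=1$. Let $f=u\varphi$, $\nu=f^2\mu$ and $t=\frac\kappa4\log4$. By \eqref{eq:tse},
\begin{align*}
\Ent_\pi(u^2)&=\Ent_\mu(f^2)-2\nu(\log\varphi)\\
&\leq\Ent_\mu(f^2)-2\lambda t-2\nu(\log P^V_t1)-2\nu(\log P_t\varphi).
\end{align*}
With $h_s=P^V_s1$, inequality \eqref{eq:picone} gives
\[
-\nu(\log P^V_t1)=\int_0^t\langle f^2/h_s,Hh_s\rangle\,ds\leq t\langle f,Hf\rangle .
\]

For the last term we use reverse hypercontractivity \cite[Theorem 1.10]{MOS}: under (M2), $\|P_sg\|_q\geq\|g\|_p$ whenever $g>0$, $q<p<1$ and $s\geq\frac\kappa4\log\frac{1-q}{1-p}$. We take $q=-1$, $p=1/2$ and $g=\varphi+\varepsilon$, and let $\varepsilon\to0$. Together with \eqref{eq:moments}, this yields $\mu(1/P_t\varphi)\leq\mu(\sqrt\varphi)^{-2}\leq e^{3\kappa\lambda/2}$. The entropy inequality then gives
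\[
-\nu(\log P_t\varphi)\leq\Ent_\mu(f^2)+\tfrac32\kappa\lambda .
\]
Finally, $\Ent_\mu(f^2)\leq\kappa\langle f,Hf\rangle$ and $\langle f,Hf\rangle=\lambda+\cE_\pi(u)$. Hence $\Ent_\pi(u^2)\leq(3\kappa+2t)\cE_\pi(u)+6\kappa\lambda$, and $2t\leq\kappa$.
\end{proof}

\section{The fundamental gap under a directed Poincar\'e inequality}\label{sec:gap}

\subsection{A general result}

\begin{thm}\label{thm:gap}
Assume Condition (M) and let $M=\kappa(\lambda+1/\vartheta)+2$. Then, for every decreasing $V:\Omega\to[0,\infty]$,
\begin{equation}\label{eq:gap}
\gamma\geq\frac{e^{-M}}{8\vartheta M}.
\end{equation}
Furthermore, for all $u:A\to\R$,
\begin{equation}\label{eq:lsi}
\Ent_\pi(u^2)\leq\Big(4\kappa+\frac{6\kappa\lambda+2}{\gamma}\Big)\cE_\pi(u).
\end{equation}
\end{thm}

We prove this theorem in Section~\ref{sec:proof}.

\begin{rem}
Jensen's inequality gives $\lambda\leq\mu(V)\leq\log\|e^V\|_q$ for every $q>0$. So \eqref{eq:gap} implies a bound of the type obtained for diffusions in \cite{Gross}, and it remains effective when $V$ takes the value $\infty$. We do not know whether (M3) can be dropped.
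\end{rem}

\subsection{The case of product measures, ferromagnets and Gauss space}

Consider the Ising measure
\begin{equation}\label{eq:ising}
\mu(x)\propto\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i\Big),\qquad\sigma_i=2x_i-1,
\end{equation}
where $J$ is symmetric and nonnegative with zero diagonal, and $\beta:=\max_i\sum_jJ_{ij}\leq1/20$. Product measures correspond to $J=0$.

Condition (M1) is clear. Condition (M2) holds with a constant depending only on $\max_i|h_i|$ \cite[Proposition 1.1]{GSS}. For the product Bernoulli measure of parameter $p$, one can take $\kappa=\frac1{1-2p}\log\frac{1-p}p$, with $\kappa=2$ at $p=1/2$ \cite{DSC}. Condition (M3) is checked in the next lemma, by a perturbation of the argument given in \cite{FFP} for the uniform measure.

\begin{lem}\label{lem:directed}
The measure \eqref{eq:ising} satisfies (M3) with $\vartheta=(1-8\beta)^{-1}$.
\end{lem}

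\begin{proof}
Let $D_if$ be the value of $f$ at $x_i=1$ minus its value at $x_i=0$. Let $a_i=(-D_if)_+$ and $r_i=(x_i-p_i)a_i$. Then $\cE^-(f)=\sum_i\|r_i\|_2^2$, and the gradient of $\cE^-$ at $f$ in $L^2(\mu)$ is $-2\sum_ir_i$. We claim that
\begin{equation}\label{eq:bochner}
\langle r_i,r_j\rangle\geq-8J_{ij}\|r_i\|_2\|r_j\|_2,\qquad i\neq j .
\end{equation}
By the Cauchy--Schwarz inequality, it is enough to prove this conditionally on all coordinates other than $i$ and $j$.

Let $w_{uv}$ be the conditional probability of $(x_i,x_j)=(u,v)$. Note that $a_i$ depends only on $v$ and $a_j$ only on $u$. Put $c_v=(w_{0v}^{-1}+w_{1v}^{-1})^{-1}$ and $d_u=(w_{u0}^{-1}+w_{u1}^{-1})^{-1}$. Then
\[
\langle r_i,r_j\rangle=\sum_{u,v}(-1)^{u+v}\frac{c_vd_u}{w_{uv}}\,a_i(v)a_j(u),\qquad\|r_i\|_2^2=\sum_vc_va_i(v)^2 .
\]
The law $w$ is within a factor $e^{\pm2J_{ij}}$ of a product law $\bar w$. For $\bar w$, the four coefficients $c_vd_u/w_{uv}$ all equal $k=(\sum_{u,v}\bar w_{uv}^{-1})^{-1}$. For $w$, they therefore differ from $k$ by at most $(e^{6J_{ij}}-1)k$.

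With the coefficient $k$, the sum equals $k(a_i(1)-a_i(0))(a_j(1)-a_j(0))$. This is nonnegative, since both differences have, in the weak sense, the sign of $-D_iD_jf$. Moreover,
\[
\Big(\sum_va_i(v)\Big)^2\leq\|r_i\|_2^2\sum_{u,v}w_{uv}^{-1}\leq\|r_i\|_2^2\,e^{2J_{ij}}/k,
\]
and likewise for $j$. Since $(e^{6z}-1)e^{2z}\leq8z$ on $[0,1/20]$, we obtain \eqref{eq:bochner}.

It follows that $\|\sum_ir_i\|_2^2\geq(1-8\beta)\cE^-(f)$. So the gradient of $F=\sqrt{\cE^-}$ has norm at least $\vartheta^{-1/2}$ wherever $F>0$. For $0<\theta<\vartheta^{-1/2}$, a minimizer $m$ of $g\mapsto F(g)+\theta\|g-f\|_2$ must then satisfy $F(m)=0$. Thus $m$ is increasing and $\theta\|m-f\|_2\leq F(f)$. We conclude by letting $\theta\uparrow\vartheta^{-1/2}$.
\end{proof}

For a nonempty open increasing set $A\subset\R^d$, we also denote by $\lambda$ and $\lambda+\gamma$ the two lowest Dirichlet eigenvalues of $-\Delta+x\cdot\nabla$ on $A$, acting in $L^2$ of the standard Gaussian measure.

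\begin{thm}\label{thm:sharp}
Let $\Gamma$ be the function \eqref{eq:Gamma}.
\begin{itemize}
\item[(i)] If $\mu$ is uniform, then $\gamma\geq\Gamma(\lambda)$ for all $n$ and all decreasing $V:\Omega\to[0,\infty]$.
\item[(ii)] In Gauss space, $\gamma\geq\Gamma(\lambda)$ for all $d$ and all nonempty open increasing $A\subset\R^d$.
\item[(iii)] There is a constant $C$ such that, for every $\Lambda\geq C$, each of these two settings contains an example with $\lambda\leq\Lambda$ and $\gamma\leq\exp(-2\Lambda+C\sqrt\Lambda\log\Lambda)$.
\end{itemize}
\end{thm}

Point (i) is Theorem~\ref{thm:gap} with $\kappa=2$ and $\vartheta=1$. Points (ii) and (iii) are proved in Appendix~\ref{sec:app}.

\subsection{Proof of Theorem~\ref{thm:gap}}\label{sec:proof}

Set $\delta=\vartheta\gamma$ and $\varepsilon=4M\delta$. Inequality \eqref{eq:gap} reads $2\varepsilon\geq e^{-M}$, so we may assume that $\varepsilon<1/2$. In particular $\delta\leq1$.

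The argument has three steps. We first construct two functions of low energy, with disjoint supports, that are almost increasing. We then show that one of them is concentrated on a set of measure at most $2\varepsilon$. The last step bounds the measure of such a set from below.

\subsubsection{Two almost increasing functions}

Let $\psi$ be an eigenfunction of $H$ for the eigenvalue $\lambda+\gamma$. It is orthogonal to $\varphi$, so its positive and negative parts $\psi_+$ and $\psi_-$ are both nonzero. The off-diagonal entries of $H$ are nonpositive, hence
\[
\langle\psi_\pm,H\psi_\pm\rangle=(\lambda+\gamma)\|\psi_\pm\|_2^2+\langle\psi_+,H\psi_-\rangle\leq(\lambda+\gamma)\|\psi_\pm\|_2^2 .
\]
Let $f_1=\psi_+/\|\psi_+\|_2$ and $f_2=\psi_-/\|\psi_-\|_2$, and write $f_j=u_j\varphi$ with $u_j\geq0$. By \eqref{eq:gsr},
\begin{equation}\label{eq:energy}
\cE(f_j)\leq\lambda+\gamma,\qquad\cE_\pi(u_j)\leq\gamma .
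\end{equation}

Let $x\lessdot y$. If $x\notin A$, then $f_j(x)-f_j(y)\leq0$. If $x\in A$, then $\varphi(y)\geq\varphi(x)$ by Theorem~\ref{thm:tse}, and so
\[
(f_j(x)-f_j(y))_+\leq\varphi(x)(u_j(x)-u_j(y))_+\leq\sqrt{\varphi(x)\varphi(y)}\,|u_j(x)-u_j(y)| .
\]
Therefore $\cE^-(f_j)\leq\cE_\pi(u_j)\leq\gamma$. By (M3), there are increasing functions $m_1,m_2$ such that
\begin{equation}\label{eq:close}
\|f_j-m_j\|_2^2\leq\delta .
\end{equation}
Replacing $m_j$ by its positive part, we may assume that $m_j\geq0$.

\subsubsection{Concentration on a small set}

For $s\geq0$, let $a_j(s)=\mu(m_j>s)$ and $b_j(s)=\mu(|f_j-m_j|>s)$. At each point, one of $f_1,f_2$ vanishes. So the event $\{m_1>s_1,\ m_2>s_2\}$ implies that $|f_j-m_j|>s_j$ for some $j$. The events $\{m_j>s_j\}$ are increasing, hence positively correlated, and we obtain
\begin{equation}\label{eq:levels}
a_1(s_1)\,a_2(s_2)\leq b_1(s_1)+b_2(s_2),\qquad\forall s_1,s_2\geq0 .
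\end{equation}

Suppose that, for both values of $j$, there is a level $s_j$ with $a_j(s_j)>2\varepsilon$ and $b_j(s_j)<\varepsilon a_j(s_j)$. Then
\[
b_1(s_1)+b_2(s_2)<\varepsilon\,(a_1(s_1)+a_2(s_2))<a_1(s_1)a_2(s_2),
\]
which contradicts \eqref{eq:levels}. Hence, for one index $j$, which we now fix and omit,
\[
a(s)>2\varepsilon\quad\Longrightarrow\quad b(s)\geq\varepsilon\,a(s).
\]

Let $s_0=\inf\{s\geq0:\ a(s)\leq2\varepsilon\}$ and $B=\{m>s_0\}$. Since $a$ is right-continuous, $\mu(B)\leq2\varepsilon$. By \eqref{eq:close},
\[
\|m\1_{B^c}\|_2^2\leq\|m\wedge s_0\|_2^2=\int_0^{s_0}2s\,a(s)\,ds\leq\frac1\varepsilon\int_0^\infty2s\,b(s)\,ds\leq\frac\delta\varepsilon .
\]
Using \eqref{eq:close} once more, we get
\begin{equation}\label{eq:conc}
\|f\1_{B^c}\|_2^2\leq\big(\sqrt\delta+\sqrt{\delta/\varepsilon}\big)^2\leq\frac{4\delta}\varepsilon=\frac1M .
\end{equation}

\subsubsection{The entropy bound}

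Let $\nu=f^2\mu$. The entropy inequality, applied to the function $\1_B\log(1/\mu(B))$, gives
\[
\nu(B)\log\frac1{\mu(B)}\leq\Ent_\mu(f^2)+\log2 .
\]
By (M2), \eqref{eq:energy} and $\gamma\leq1/\vartheta$, the right-hand side is at most $\kappa(\lambda+1/\vartheta)+\log2\leq M-1$. By \eqref{eq:conc}, the left-hand side is at least $(1-1/M)\log\frac1{2\varepsilon}$. Hence $\log\frac1{2\varepsilon}\leq M$, which is \eqref{eq:gap}.

For \eqref{eq:lsi}, we use Rothaus' lemma \cite[Lemma 5.1.4]{BGL}, namely
\[
\Ent_\pi(u^2)\leq\Ent_\pi((u-\pi(u))^2)+2\Var_\pi(u).
\]
It remains to apply \eqref{eq:dlsi} to $u-\pi(u)$, and then \eqref{eq:gsr}. \qed

\section{Applications to quasi-stationary distributions}\label{sec:appl}

In this section $\mu$ is uniform. Thus $\kappa=2$, $\gamma\geq\Gamma(\lambda)$ and, by \eqref{eq:moments},
\begin{equation}\label{eq:mom2}
\mu(\varphi)\geq e^{-\lambda},\qquad\mu(\sqrt\varphi)^2\geq e^{-3\lambda}.
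\end{equation}

\subsection{Cutoff for the conditioned walk}

We measure the distance to quasi-stationarity by
\[
D(t)=\max_{x\in A}\ \max_{B\subset A}\ \big|\P_x(X_t\in B\mid t<\tau)-\alpha(B)\big| .
\]

\begin{thm}\label{thm:cutoff}
Let $\ell=4+\log n$ and $t_0=\frac12\log n+\log\ell+2$. For every decreasing $V$ and all $t\geq0$,
\begin{align}
D(t_0+t)&\leq\exp\big(8+\lambda(16+\log\ell)-\gamma t\big),\label{eq:upper}\\
D(t)&\geq1-4b^{-2}-e^{\lambda-b^2/16},\qquad\text{where }b=\sqrt n\,e^{-t}.\label{eq:lower}
\end{align}
Consequently, if $\lambda\leq(\frac12-\eta)\log\log n$ for a fixed $\eta>0$, then $D(c\log n)$ tends to $1$ for $c<\frac12$ and to $0$ for $c>\frac12$, as $n\to\infty$, uniformly in $V$.
\end{thm}

\begin{rem}
When $\lambda$ is bounded, the window has length $O(\log\log n)$. The estimate \eqref{eq:upper} holds from every starting point, however small its survival probability.
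\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Fix $x\in A$. Let $u_t$ be the density with respect to $\mu$ of the measure $\P_x(X_t\in\cdot\,,\ t<\tau)$. Set
\[
Z_t=\mu(u_t)=P_t^V1(x),\qquad N_t(r)=\log\frac{\|u_t\|_r}{Z_t}\in[0,n].
\]
The free transition density is $q_t(x,y)=\prod_i(1\pm e^{-t})$, with the sign $+$ when $x_i=y_i$. Hence $\mu(1/q_t(x,\cdot))=(1-e^{-2t})^{-n}$. By the Cauchy--Schwarz inequality, for $h\geq0$ and $t\geq1$,
\begin{equation}\label{eq:cs}
P_th(x)\geq\mu(\sqrt h)^2\exp(-2ne^{-2t}).
\end{equation}

Take $h=P^V_s1$. This function is increasing, so $Z_{t+s}=\E_x[W_th(X_t)]\geq Z_t\,P_th(x)$ by \eqref{eq:harris}. Also $\mu(\sqrt h)\geq\mu(h)\geq e^{-\lambda s}\mu(\varphi)^2\geq e^{-\lambda(s+2)}$. By reversibility, $u_{t+s}=P^V_su_t\leq P_su_t$. Bonami's hypercontractive inequality \cite{Bo} states that $\|P_sg\|_{r'}\leq\|g\|_r$ when $r'-1=e^{2s}(r-1)>0$. For such $r,r'$ and $t\geq1$, we therefore have
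\begin{equation}\label{eq:step}
N_{t+s}(r')\leq N_t(r)+2ne^{-2t}+2\lambda(s+2).
\end{equation}

Let $r=1+1/\ell$ and $r_0=1+e^{-2}/\ell$. H\"older's inequality gives $N_t(r_0)\leq\frac{1-1/r_0}{1-1/r}N_t(r)\leq\theta N_t(r)$, where $\theta=e^{-2}r<1/4$. So \eqref{eq:step} with $s=1$ yields
\[
N_{j+1}(r)\leq\theta N_j(r)+2ne^{-2j}+6\lambda,\qquad j\geq1 .
\]
Let $k=\lceil\frac12\log(n\ell)\rceil+1$, and note that $k\leq\ell$. Iterating from $N_1(r)\leq n$, we find
\[
N_k(r)\leq2k\,r^k\,ne^{-2(k-1)}+8\lambda\leq6+8\lambda .
\]
We apply \eqref{eq:step} once more, with $s=\frac12\log\ell$. At time $t_1=k+s\leq t_0$, this gives
\[
N_{t_1}(2)\leq7+\lambda(12+\log\ell).
\]

Let $w=u_{t_1}/Z_{t_1}$. By \eqref{eq:tse}, \eqref{eq:cs} and \eqref{eq:mom2},
\[
\langle w,\varphi\rangle=\frac{e^{-\lambda t_1}\varphi(x)}{P^V_{t_1}1(x)}\geq P_{t_1}\varphi(x)\geq e^{-3\lambda-1}.
\]
The density of $X_{t_1+t}$ given survival is proportional to $v=e^{\lambda t}P^V_tw/\langle w,\varphi\rangle$. By the spectral theorem, $\|v-\varphi\|_2\leq e^{-\gamma t}\|w\|_2/\langle w,\varphi\rangle$. The measures $v\mu/\mu(v)$ and $\alpha$ differ on any event by at most $\|v-\varphi\|_1/\mu(\varphi)$. Combining these bounds with \eqref{eq:mom2} proves \eqref{eq:upper}.

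For \eqref{eq:lower}, we start from $x=(1,\dots,1)$ and let $S=n^{-1/2}\sum_i\sigma_i$. For the free process, $S(X_t)$ has mean $b$ and variance at most $1$. By \eqref{eq:harris} and Chebyshev's inequality,
\[
\P_x(S(X_t)\geq b/2\mid t<\tau)\geq1-4b^{-2}.
\]
By the inequalities of Cauchy--Schwarz and Hoeffding,
\[
\alpha(S\geq b/2)\leq\frac{\mu(S\geq b/2)^{1/2}}{\mu(\varphi)}\leq e^{\lambda-b^2/16}.
\]
This proves \eqref{eq:lower}. The last assertion follows because $1/\gamma\leq16e^4(\lambda+2)(\log n)^{1-2\eta}$.
\end{proof}

\subsection{The first exceptional time of dynamical percolation}

Let $(\omega_t)_{t\geq0}$ be stationary critical dynamical percolation, either on the sites of the triangular lattice or on the bonds of $\mathbb Z^2$. Each bit is resampled at rate $1$, and $\mu$ now denotes the infinite uniform product measure. Let $T$ be the first time at which the cluster of the origin is infinite. This time is almost surely finite \cite{SS,GPS}. Hammond, Mossel and Pete \cite{HMP} bounded its tail by an exponential, and the configuration at time $T$ is studied in \cite{HPS}. Since $\Gamma$ does not depend on the dimension, we can pass to infinite volume and obtain the exact asymptotics.

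\begin{thm}\label{thm:fet}
There exist $\lambda\in(0,\infty)$ and $\varphi\geq0$, with $\mu(\varphi^2)=1$ and $\mu(\varphi)\geq e^{-\lambda}$, such that, for all $g\in L^2(\mu)$ and $t\geq0$,
\begin{equation}\label{eq:fet}
\big|e^{\lambda t}\,\E[g(\omega_t)\1_{t<T}]-\mu(\varphi)\mu(\varphi g)\big|\leq e^{-\Gamma(\lambda)t}\|g\|_2 .
\end{equation}
In particular, $\P(T>t)=\mu(\varphi)^2e^{-\lambda t}(1+O(e^{-\Gamma(\lambda)t}))$, and the law of $\omega_t$ given $T>t$ converges exponentially fast in total variation to $\varphi\mu/\mu(\varphi)$.
\end{thm}

\begin{proof}
For $R\geq1$, let $A_R$ be the event that the origin is not connected to distance $R$, and let $T_R$ be the exit time from $A_R$. We first check that $T_\infty:=\sup_RT_R$ equals $T$ almost surely. Clearly $T_\infty\leq T$. The set of times $t$ such that $\omega_t$ or $\omega_{t-}$ lies outside $A_R$ is closed, and it contains $T_{R'}$ for all $R'\geq R$. So, if $T_\infty<\infty$, the origin percolates in $\omega_{T_\infty}$ or in $\omega_{T_\infty-}$. Almost surely, this happens neither just before nor just after any of the countably many updates, because these configurations have law $\mu$. Hence $\omega_{T_\infty}=\omega_{T_\infty-}$ and $T_\infty=T$.

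The event $A_R$ depends on finitely many bits, and it is increasing once the roles of $0$ and $1$ are exchanged. Let $\lambda_R$ and $\varphi_R$ be its principal eigenvalue and ground state. The other bits evolve independently, with spectral gap $1\geq\Gamma(\lambda_R)$. By Theorem~\ref{thm:sharp}(i), the generator killed outside $A_R$ therefore has gap at least $\Gamma(\lambda_R)$ on the infinite product. Hence \eqref{eq:fet} holds for $(T_R,\lambda_R,\varphi_R)$.

For $R<R'$ we have $A_R\subset A_{R'}$, so $\lambda_R$ decreases to a limit $\lambda\geq0$. Using $\varphi_R$ as a test function on $A_{R'}$, we get
\[
\Gamma(\lambda_{R'})\big(1-\langle\varphi_R,\varphi_{R'}\rangle^2\big)\leq\lambda_R-\lambda_{R'} .
\]
Since $\langle\varphi_R,\varphi_{R'}\rangle\geq0$, the sequence $(\varphi_R)$ converges in $L^2(\mu)$ to some $\varphi$, and $\mu(\varphi)\geq e^{-\lambda}$ by \eqref{eq:mom2}. The events $\{t<T_R\}$ increase to $\{t<T\}$, so \eqref{eq:fet} passes to the limit. If $\lambda$ were $0$, then \eqref{eq:fet} would give $\P(T=\infty)=\mu(\varphi)^2\geq1$, contradicting \cite{SS,GPS}.
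\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:sharp}(ii) and (iii)}\label{sec:app}

\subsection{From the hypercube to Gauss space}

Let $V:\R^d\to[0,\infty)$ be bounded, continuous and decreasing. Split $n=dm$ uniform spins into $d$ blocks of size $m$. Let $S_1,\dots,S_d$ be the block sums divided by $\sqrt m$, and let $V_m=V(S_1,\dots,S_d)$. The operator $-L+V_m$ preserves the space of functions of $(S_1,\dots,S_d)$, and this space contains its ground state. We claim that its two lowest eigenvalues on this space converge, as $m\to\infty$, to those of $-\Delta+x\cdot\nabla+V$.

The normalized elementary symmetric polynomials $K_0,\dots,K_m$ of a block with rescaled sum $S$ are orthonormal. They satisfy $-LK_j=jK_j$ and
\[
SK_j=\sqrt{(j+1)(1-j/m)}\,K_{j+1}+\sqrt{j(1-(j-1)/m)}\,K_{j-1}.
\]
As polynomials in $S$, they thus converge to the normalized Hermite polynomials.

In the product bases, the two operators act on $\ell^2(\mathbb N^d)$ as $\mathcal N+V_m$ and $\mathcal N+V$, where $\mathcal N$ multiplies by the total degree. Here the matrix of $V_m$ is extended by zero, which only adds eigenvalues larger than $m$. The matrices $V_m$ are uniformly bounded. Their entries converge to those of $V$, by the central limit theorem and the uniform boundedness of the moments of $S$. Since $(\mathcal N+1)^{-1/2}$ is compact, $(\mathcal N+1)^{-1/2}(V_m-V)(\mathcal N+1)^{-1/2}$ tends to $0$ in norm. The claim follows from the min-max principle.

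The gap on the invariant space is at least the full gap. So (i) gives $\gamma\geq\Gamma(\lambda)$ for the operator $-\Delta+x\cdot\nabla+V$.

Now let $A\subset\R^d$ be nonempty, open and increasing, and take $V^{(k)}=k\min(1,\operatorname{dist}(\cdot,A))$, which is decreasing. As $k\to\infty$, the corresponding forms increase to the Gaussian Dirichlet form on the $H^1$ functions that vanish almost everywhere outside $\overline A$. This space is $H^1_0(A)$, because $A$ is either $\R^d$ or the epigraph of a Lipschitz function in the direction $(1,\dots,1)$. The Gaussian space $H^1$ is compactly embedded in $L^2$, so the eigenvalues converge. This proves (ii).

The same two limits show that, for any such $A$, there are decreasing potentials on hypercubes whose principal eigenvalue is at most $\lambda+1$ and whose gap is at most $2\gamma$. It therefore suffices to prove (iii) in Gauss space, with $\lambda\leq\Lambda-1$.

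\subsection{The union of two half-planes}

Let $A=\{\max(x_1,x_2)>a\}\subset\R^2$, with $a$ large. Conjugation by the square root of the Gaussian density turns the operator into $-\Delta+U$ on $L^2(A,dx)$, where $U=|x|^2/4-1$. Let $\Phi$ be its normalized ground state. The test function $\1_{a<x_1<a+1}\sin(\pi(x_1-a))\,e^{-x_2^2/4}$ shows that
\[
\lambda\leq a^2/4+a/2+10 .
\]
With $y=\min(x_1,x_2)$ and $K=a/2+12$, we thus have $U-\lambda\geq y^2/4-K+1$ on $A$.

We use Agmon's method \cite{Ag}, with the bounded Lipschitz weight
\[
w(x)=\int_0^{y_+\wedge a}(z^2/4-K)_+^{1/2}\,dz .
\]
Testing the eigenvalue equation against $e^{2w}\Phi$ gives
\[
\int_A|\nabla(e^w\Phi)|^2+\int_A(U-\lambda-|\nabla w|^2)\,e^{2w}\Phi^2=0 .
\]
On $\{y>2\sqrt K\}$, we have $U-\lambda-|\nabla w|^2\geq1$. Elsewhere $w=0$ and $U-\lambda\geq-K$. Hence $\int_{y>2\sqrt K}e^{2w}\Phi^2\leq K$.

For $z\geq2\sqrt K$, we have $(z^2/4-K)^{1/2}\geq z/2-2K/z$. So $w\geq a^2/4-O(a\log a)$ on $\{y\geq a-1\}$, and
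\[
\eta:=\int_{y\geq a-1}\Phi^2\leq\exp\big(-a^2/2+O(a\log a)\big).
\]

Let $u$ be $x_1-x_2$ truncated to $[-1,1]$. By symmetry, $\int u\Phi^2=0$. On $A\cap\{y<a-1\}$ we have $|u|=1$ and $\nabla u=0$, and $|\nabla u|^2\leq2$ everywhere. The ground state representation gives
\[
\gamma\leq\frac{\int|\nabla u|^2\Phi^2}{\int u^2\Phi^2}\leq\frac{2\eta}{1-\eta}.
\]
We finally choose $a$ such that $a^2/4+a/2+10=\Lambda-1$. Then $a^2/2=2\Lambda-O(\sqrt\Lambda)$, and (iii) follows. \qed

\end{document}
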